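\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\R{\mathbb{R}}
\def\xx{\mathbf{x}}\def\yy{\mathbf{y}}\def\zz{\mathbf{z}}
\def\pp{\mathbf{p}}\def\qq{\mathbf{q}}\def\rr{\mathbf{r}}\def\cc{\mathbf{c}}
\def\X{\mathcal{X}}\def\K{\mathcal{K}}
\def\ip#1#2{\langle #1,#2\rangle}

\begin{document}
\title{\Large Symmetrized Bregman Voronoi Diagrams:\\ Tight Bounds and a Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nielsen, Boissonnat and Nock bounded by $O(n^d)$ the complexity of the Voronoi diagram of $n$ points of $\R^d$ for a symmetrized Bregman divergence. We prove a matching lower bound, in every dimension, for the symmetrized Kullback-Leibler divergence. We then decide when the bound is attained. For generators $\sum_i W_if(x_i)$, with $f$ tame and the positive weights $W_i$ arbitrary, an explicit inequality on $f$ separates two regimes. If it fails, the worst-case complexity is $\Theta(n^d)$. If it holds, the complexity is $O(n^{d-\delta})$ for some $\delta>0$, and it is linear in the plane. Without any weights, it follows that all symmetrized $\beta$-divergences have complexity $\Theta(n^d)$, with exactly two exceptions: the squared Euclidean distance and the Itakura-Saito divergence. For the latter we also prove a lower bound $\Omega(n^{d-1})$.
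\end{abstract}

\section{Introduction and prior work}

A strictly convex differentiable function $F$ defines a {\em Bregman divergence} $D_F(\xx||\pp)=F(\xx)-F(\pp)-\ip{\nabla F(\pp)}{\xx-\pp}$. As this quantity is usually not symmetric, a set of $n$ sites in $\R^d$ has three Voronoi diagrams: one for each order of the arguments, and a {\em third-type} diagram for the average
\[
S_F(\xx,\pp)=\tfrac12\bigl(D_F(\xx||\pp)+D_F(\pp||\xx)\bigr)=\tfrac12\ip{\xx-\pp}{\nabla F(\xx)-\nabla F(\pp)}.
\]
The best known example is the symmetrized Kullback-Leibler, or Jeffreys, divergence.

These diagrams were studied systematically by Nielsen, Boissonnat and Nock \cite{NBN} (see also \cite{BNN}). Their Theorem~7 gives the tight bound $\Theta(n^{\lceil d/2\rceil})$ for the first two types. For the third type it gives only an upper bound $O(n^d)$, obtained by restricting an affine diagram of $\R^{2d}$ to the graph of $\nabla F$. Later papers considered related symmetric distances \cite{NN,GGN}. To our knowledge, the only lower bound available for the third type has remained the Euclidean one, $\Omega(n^{\lceil d/2\rceil})$ \cite{Seidel}, and the upper bound has not been improved for the usual non-quadratic generators. Even in the plane, this left the answer between linear and quadratic.

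Gaps of this kind are common for curved diagrams. Lower envelopes of $d$-variate algebraic functions have complexity $O(n^{d+\varepsilon})$ \cite{Sharir}, while Aronov's lower bound for Voronoi diagrams of flats is $\Omega(n^{d-1})$ \cite{Aronov}. Our results, for each fixed $d\ge2$, are the following.

\begin{itemize}
\item The bound $O(n^d)$ is {\em tight} for the symmetrized Kullback-Leibler divergence, both on the positive orthant and on the probability simplex. It is also tight for every generator in Table~1 of \cite{NBN} other than $x^2$ and $-\log x$ (Theorem~\ref{th:common}).
\item For weighted separable generators there is a {\em dichotomy}. If the inequality (C) of \S\ref{sec:sep} fails, the complexity reaches $\Theta(n^d)$ (Theorem~\ref{th:lower}). If (C) holds, it is $O(n^{d-\delta})$, and $O(n)$ when $d=2$ (Theorem~\ref{th:upper}).
\item Every non-quadratic separable generator of Legendre type has diagrams of complexity $\Omega(n^{d-1})$, with no weights (Theorem~\ref{th:gap}).
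\end{itemize}
We do not determine the exact exponent under (C) when $d\ge3$.

Several ingredients come from earlier work. The lifting to $\R^{2d}$ is that of \cite{NBN}. Using a partial derivative of the cost as a coordinate comes from optimal transport, where a different condition governs the connectivity of cells \cite{MTW,Loeper}. Describing a star-shaped cell by radial functions is standard for metrics (see, e.g., \cite{AKS}). Crossing families of thin regions are a familiar source of lower bounds \cite{AE,Aronov}. Our combination of Ramsey's theorem with the counting of sign patterns is modelled on the use of indiscernible sequences in model theory (see \cite{ADHMS}).

Section~\ref{sec:div} introduces the generators and condition (C). Section~\ref{sec:geo} reduces the count of faces to a count of simplices and draws the geometric consequences of (C) and of its failure. Section~\ref{sec:vor} proves the complexity bounds, Section~\ref{sec:app} applies them to the common divergences, and Section~\ref{sec:concl} lists what remains open.

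\paragraph{Notations.} The dimension $d\ge 2$ is fixed, $\X\subseteq\R^d$ is the open convex domain of $F$, and $\xx'=\nabla F(\xx)$. We write $D_\pp(\xx)=2S_F(\xx,\pp)$ for the distance function of a site $\pp$, and $[m]=\{1,\dots,m\}$.

\section{Symmetrized Bregman divergences}\label{sec:div}

We first state our standing hypothesis (\S\ref{sec:tame}), and then turn to separable generators (\S\ref{sec:sep}).

\subsection{Tame generators}\label{sec:tame}

To count the faces of a curved diagram, one must control how often a flat of $\R^{2d}$ meets the graph of $\nabla F$. We therefore assume throughout that generators are {\em tame}: real analytic, with positive definite Hessian, and definable in an o-minimal expansion of the real field. By Wilkie's theorem \cite{Wilkie}, definability holds for every function built from arithmetic operations, $\exp$ and $\log$. We use two consequences.

\begin{itemize}
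\item[(O1)] The members of a definable family of sets have a uniformly bounded number of connected components \cite{vdD}. In particular, its countable members are finite and of bounded size.
\item[(O2)] On a fixed definable set of dimension $k$, any $N$ members of a definable family induce $O(N^k)$ membership patterns (\cite[Theorem~1.1]{ADHMS}, together with cell decomposition).
\end{itemize}
Sites and weights will be parameters of the families, so the constants do not depend on them.

\subsection{Separable generators and a convexity condition}\label{sec:sep}

Let $f$ be a tame generator on an open interval $J$, and let $F(\xx)=\sum_a W_af(x_a)$ on $J^d$, with {\em weights} $W_a>0$. Then
\[
D_\pp(\xx)=\sum_{a=1}^d W_a\,s(x_a,p_a),\qquad s(x,p)=(x-p)\bigl(f'(x)-f'(p)\bigr).
\]
For $x\in J$, put
\[
g_x(p)=-\partial_xs(x,p)=f'(p)-f'(x)+f''(x)(p-x).
\]
Since $\partial_pg_x(p)=f''(p)+f''(x)>0$, we can define a function $\sigma_x$ on the interval $g_x(J)$ by $\sigma_x(g_x(p))=s(x,p)$. It is analytic and nonnegative, and it vanishes only at the interior point $0$. Hence it is not affine. Differentiating twice shows that all the functions $\sigma_x$ are convex if and only if
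\begin{equation}\tag{C}
f'''(p)\bigl(f'(p)-f'(x)-f''(x)(p-x)\bigr)\le 2f''(p)\bigl(f''(p)+f''(x)\bigr)\quad\text{for all }x,p\in J.
\end{equation}
In that case they are strictly convex, by analyticity. The next identity links $\sigma_x$ to bisectors.

\begin{lemma}\label{lem:height}
Let $p,r\in J$ and $G(x)=s(x,r)-s(x,p)$. Let $y$ be one of the two functions
\[
y(x)=s(x,p)-s(x,q)\quad(q\ne p),\qquad\text{or}\qquad y(x)=\partial_ps(x,p).
\]
Then $y'$ never vanishes and $y$ has a zero in $J$, which is $p$ in the second case. Moreover, the value of $G-y\,\frac{dG}{dy}$ at $x$ is the height of the graph of $\sigma_x$, at $g_x(r)$, above a line. This line is the secant through $g_x(p)$ and $g_x(q)$ in the first case, and the tangent at $g_x(p)$ in the second.
\end{lemma}

\begin{proof}
In the first case, $y'=g_x(q)-g_x(p)\neq0$ and $y(p)<0<y(q)$. In the second, $y'=-\partial_pg_x(p)<0$ and $y(p)=0$. In both cases $\lambda=-y/y'$ is the slope of the line. Since $G'=g_x(p)-g_x(r)$, we get
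\[
G-yG'/y'=\sigma_x(g_x(r))-\sigma_x(g_x(p))-\lambda\bigl(g_x(r)-g_x(p)\bigr).\qedhere
\]
\end{proof}

\section{Elements of symmetrized Bregman geometry}\label{sec:geo}

In \S\ref{sec:nerve} we relate the faces of a diagram to its nerve, for any tame $F$. For separable generators, we then show that (C) provides families of rays along which distance comparisons are monotone (\S\ref{sec:rays}), while its failure provides thin regions (\S\ref{sec:bumps}).

\subsection{Faces and the nerve}\label{sec:nerve}

Let $N(\xx)$ be the set of sites nearest to $\xx$. A {\em face} is a connected component of a set $\{\xx:N(\xx)=T\}$, and the {\em complexity} of the diagram is its number of faces. The sites are in {\em general position} if, for every $\xx$, the gradients $\nabla D_\pp(\xx)$, $\pp\in N(\xx)$, are affinely independent. Then $|N(\xx)|\le d+1$, with equality exactly at the vertices. We denote by $\Psi_F(n)$ the largest complexity for at most $n$ sites in general position.

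Almost all site sets are in general position. Indeed, a point $\xx$ equidistant from two or more distinct sites differs from each of them, and $\ip{\nabla_\pp D_\pp(\xx)}{\pp-\xx}>0$ for $\pp\neq\xx$. The differences of the distances can thus be varied independently by moving the sites, and Sard's theorem applies.

In general position, fix $\pp_0\in N(\xx)$. The differences $D_\pp-D_{\pp_0}$, $\pp\in N(\xx)\setminus\{\pp_0\}$, are part of a coordinate system near $\xx$. Hence each nonempty subset of $N(\xx)$ is the nearest set of exactly one local face at $\xx$, and the sets $N(\xx)$ form a simplicial complex $\K$, the {\em nerve}. Its simplices persist under small perturbations of the sites. Let $\nu_k$ be the number of simplices of $\K$ with $k$ elements.

We use the Gr\"unbaum-Kalai-Sarkaria inequality: a simplicial complex that embeds piecewise linearly in $\R^{2d}$ satisfies $\nu_{d+1}\le(d+2)\nu_d$. Kalai \cite{Kalai} derived it from the hard Lefschetz property, and Adiprasito \cite{Adiprasito} proved it in this generality.

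\begin{lemma}\label{lem:count}
The diagram of $n$ sites in general position has complexity $O(\nu_d+n^{d-1})$. In particular, $\Psi_F(n)=O(n^d)$.
\end{lemma}

\begin{proof}
Let $\psi(\xx)=\|\xx\|+1/\mathrm{dist}(\xx,\partial\X)$, omitting the last term if $\X=\R^d$. Order $\X$ lexicographically by $(\psi(\xx),x_1,\dots,x_d)$. The sublevel sets of $\psi$ are compact, so the closure in $\X$ of each face has a least point $\xx$. We charge the face to this point, which receives at most $2^{d+1}$ charges.

Let $T=N(\xx)$, and let $E_T$ be the set of points equidistant from the sites of $T$. Near $\xx$, the set $E_T$ lies in the closure of the face, so $\xx$ is a locally least point of $E_T$. Each locally least point of $E_T$ is its least point in some rational ball. These points thus form a countable definable set, and by (O1) there are $O(1)$ of them. The complexity is therefore $O(|\K|)=O(\nu_{d+1}+\nu_d+n^{d-1})$.

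Now lift $\pp$ to $\hat\pp=(\pp,\pp',\ip{\pp}{\pp'})\in\R^{2d+1}$. Up to a term independent of $\pp$, the distance $D_\pp(\xx)$ is a linear function of $\hat\pp$ whose last coefficient is $1$. So $N(\xx)$ spans a lower face of the convex hull of the lifted sites. This face is a simplex, because $\nabla D_\pp(\xx)$ is an affine function of $(\pp,\pp')$ and these gradients are affinely independent. Dropping the last coordinate embeds $\K$ linearly in $\R^{2d}$, whence $\nu_{d+1}\le(d+2)\nu_d$.
\end{proof}

The last assertion of the lemma is the bound of \cite{NBN}.

\subsection{Rays}\label{sec:rays}

\begin{lemma}\label{lem:rays}
Let $F$ be separable, with $f$ satisfying (C). Let $\pp\ne\rr$ and $\Phi=D_\rr-D_\pp$. In each case below, $\xx\mapsto\yy$ is a diffeomorphism from $J^d$ onto an open box containing the origin, and we regard $\Phi$ as a function of $\yy$.
\begin{enumerate}
\item[(i)] Suppose that, for all $a$, $q_a\ne p_a$ and $r_a$ is not strictly between $p_a$ and $q_a$. Put $y_a=W_a(s(x_a,p_a)-s(x_a,q_a))$. Then the bisector of $\pp$ and $\qq$ is $\sum_ay_a=0$, we have $\Phi(\mathbf 0)\ge0$, and $\Phi(t\yy)/t$ is nonincreasing for $t>0$.
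\item[(ii)] Put $y_a=\partial_ps(x_a,p_a)$. Then the origin corresponds to $\pp$, and $\Phi(t\yy)/t$ is strictly decreasing for $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:height}, $\Phi-\sum_ay_a\,\partial\Phi/\partial y_a$ is a positive combination of heights. In case (i) these are nonnegative, since a convex function lies above a secant outside the interval that defines it. In case (ii) they are nonnegative, and positive whenever $r_a\neq p_a$. The expression equals $\Phi(\mathbf 0)$ at the origin, and $-t^2\frac{d}{dt}(\Phi(t\yy)/t)$ at $t\yy$.
\end{proof}

\subsection{Bumps}\label{sec:bumps}

\begin{lemma}\label{lem:bumps}
Suppose that (C) fails. There are a point $p\in J$ and a compact interval $K\subset J\setminus\{p\}$ with the following property, where $y(x)=\partial_ps(x,p)$. For every $m$, there are $q_k\in J$, $t_k\in\R$ and pairwise disjoint intervals $[u_k,v_k]\subset K$, $k\in[m]$, such that the functions
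\[
B_k(x)=s(x,q_k)-s(x,p)-t_k\,y(x),\qquad B=\min_kB_k
\]
satisfy $B(u_k)<0<B(v_k)$ for all $k$.
\end{lemma}

\begin{proof}
Let $\Delta(x,q)$ be the height of $\sigma_x$ at $g_x(q)$ above its tangent at $g_x(p)$. Since (C) fails, we can choose $p,x_1,q$ with $\Delta(x_1,q)<0$. As $\Delta(p,q)=s(p,q)>0$, there is $x_0$ strictly between $p$ and $x_1$ with $\Delta(x_0,q)>0$. Both inequalities hold for all $q$ in some nondegenerate compact interval $V$. Let $K$ be the interval with endpoints $x_0$ and $x_1$.

For $q\in V$, define $H_q(x)=(s(x,q)-s(x,p))/|y(x)|$ on $K$. Lemma~\ref{lem:height} gives $dH_q/d|y|=-\Delta/y^2$, and $|y|$ increases from $x_0$ to $x_1$. So the set $M_q$ of minimizers of $H_q$ lies in the interior of $K$ and consists of zeros of $\Delta(\cdot,q)$. It is finite by analyticity. For fixed $x$, the analytic function $\Delta(x,\cdot)$ is not identically zero, because $\sigma_x$ is not affine. Hence each $x$ lies in $M_q$ for only finitely many $q\in V$. We can therefore choose $q_1,\dots,q_m$ successively so that the sets $M_{q_k}$ are pairwise disjoint.

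For small $\eta>0$, the compact sets $A_k=\{H_{q_k}\le\min H_{q_k}+\eta\}$ are pairwise disjoint and interior to $K$. Since $y$ has constant sign on $K$, we can choose $t_k$ so that $B_k=|y|\,(H_{q_k}-\min H_{q_k}-\eta)$. Then $B_k$ is negative on $M_{q_k}$ and positive on $K\setminus A_k$. Take $u_k\in M_{q_k}$, and take $v_k\notin A_k$ just to the right of the component of $A_k$ that contains $u_k$.
\end{proof}

\section{Third-type Bregman Voronoi diagrams}\label{sec:vor}

We prove the two halves of the dichotomy in \S\ref{sec:lower} and \S\ref{sec:upper}, and a lower bound that does not depend on (C) in \S\ref{sec:gap}.

Both lower bounds use the Poincar\'e-Miranda theorem \cite{Kulpa}: continuous functions $h_1,\dots,h_k$ on a box of $\R^k$ have a common zero if each $h_j$ is negative on one of the two facets orthogonal to the $j$-th axis and positive on the other.

\subsection{Diagrams with $\Omega(n^d)$ vertices}\label{sec:lower}

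\begin{theorem}\label{th:lower}
Suppose that (C) fails. For every $m$, there are weights $W_1,\dots,W_d$ and $dm$ sites in general position whose diagram has at least $(m-1)m^{d-1}$ vertices.
\end{theorem}

A tight cluster of $m$ sites will cut a neighborhood of a hypersurface into $m$ layers. On that hypersurface, the $j$-th of $d-1$ further families of sites will reproduce the function $B$ in the coordinate $x_j$.

\begin{proof}
Take the data of Lemma~\ref{lem:bumps}. Let $R$ be large, and put
\[
W_i=R^{3i},\qquad \pp=(p,\dots,p),\qquad L(\xx)=\sum_{i=1}^dR^i\,y(x_i).
\]
The point $\pp$ serves only as a reference and is not a site. Constants in $O(\cdot)$ may depend on $m$ but not on $R$, and those in $O_R(\cdot)$ may also depend on $R$.

Let $\Lambda$ be the set where $x_1,\dots,x_{d-1}\in K$ and $|L|\le1$. On $\Lambda$ we have $y(x_d)=O(1/R)$. So, for large $R$, the functions $x_1,\dots,x_{d-1},L$ are coordinates on $\Lambda$, ranging over $K^{d-1}\times[-1,1]$, and $x_d=p+O(1/R)$.

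\medskip\noindent{\em The $d-1$ families.} For $j\in[d-1]$ and $k\in[m]$, let $\qq^{jk}$ be the site whose $i$-th coordinate is
\[
p\quad\text{if }i<j,\qquad q_k\quad\text{if }i=j,\qquad p+t_kR^{2(j-i)}\quad\text{if }i>j.
\]
On $\Lambda$, Taylor's formula in the coordinates $i>j$ gives
\[
D_{\qq^{jk}}-D_\pp=R^{3j}\bigl(s(x_j,q_k)-s(x_j,p)\bigr)+t_kR^{2j}\sum_{i>j}R^iy(x_i)+\sum_{i>j}O(R^{4j-i}).
\]
Since $|L|\le1$, we have $\sum_{i>j}R^iy(x_i)=-R^jy(x_j)+O(R^{j-1})$. Therefore
\begin{equation}\label{eq:family}
D_{\qq^{jk}}-D_\pp=R^{3j}\bigl(B_k(x_j)+O(1/R)\bigr).
\end{equation}

\noindent{\em The cluster.} Let $\bm\omega=(R^{-2},R^{-4},\dots,R^{-2d})$ and $\cc(\tau)=\pp+\tau\bm\omega\pm\tau^2\mathbf e_1$, where the sign is that of $y$ on $K$. On $\Lambda$,
\[
D_{\cc(\tau)}-D_\pp=\tau L+\tau^2A+O_R(\tau^3),\qquad A=R^3|y(x_1)|+\tfrac12\sum_iR^{-i}\,\partial_p^2s(x_i,p).
\]
Fix $R$ so large that $A>0$ on $\Lambda$, and that the error in \eqref{eq:family} is smaller than all the numbers $|B(u_k)|$ and $B(v_k)$. Let $A_0(x_1,\dots,x_{d-1})$ be the value of $A$ at $L=0$.

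For small $\eta>0$, take the sites $\cc_l=\cc(l\eta)$, $l\in[m]$, and replace the coordinate $L$ by the coordinate $w$ defined by $L=-2\eta A_0w$. For $0\le w\le m$ we get
\begin{equation}\label{eq:cluster}
D_{\cc_l}-D_\pp=\eta^2A_0\bigl(l^2-2lw+O_R(\eta)\bigr).
\end{equation}

\noindent{\em The vertices.} For $k_1,\dots,k_{d-1}\in[m]$ and $l\in[m-1]$, consider the box
\[
x_j\in[u_{k_j},v_{k_j}]\quad(j<d),\qquad w\in[l+\tfrac14,\,l+\tfrac34].
\]
These boxes are pairwise disjoint. Let $\eta$ be small enough. By \eqref{eq:cluster}, the sites $\cc_l$ and $\cc_{l+1}$ are strictly nearer than the rest of the cluster throughout the box, and $h_d=D_{\cc_l}-D_{\cc_{l+1}}$ is negative for $w=l+\frac14$ and positive for $w=l+\frac34$. By \eqref{eq:family} and \eqref{eq:cluster}, the function $h_j=\min_kD_{\qq^{jk}}-D_{\cc_l}$ is negative for $x_j=u_{k_j}$ and positive for $x_j=v_{k_j}$.

These are finitely many strict inequalities on compact sets, so they survive a perturbation of the sites into general position. The Poincar\'e-Miranda theorem then gives a common zero of $h_1,\dots,h_d$ in each box. There, the nearest sites include $\cc_l$, $\cc_{l+1}$ and a site of each of the $d-1$ families. This point is a vertex.
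\end{proof}

For the same reason, the conclusion holds for any tame divergence that is uniformly close enough to this one on a compact neighborhood of the boxes and the sites. We use this {\em stability} in Section~\ref{sec:app}.

\subsection{Diagrams with $O(n^{d-\delta})$ faces}\label{sec:upper}

\begin{theorem}\label{th:upper}
Suppose that (C) holds. There is $\delta=\delta(f,d)>0$ such that $\Psi_F(n)=O(n^{d-\delta})$, uniformly in the weights. If $d=2$, then $\Psi_F(n)=\Theta(n)$.
\end{theorem}

We will show that the nerve contains no large $d$-dimensional grid. Such a grid would leave a $(d-1)$-dimensional grid on a single bisector. The rays of Lemma~\ref{lem:rays} would then project it to a sphere of dimension $d-2$, where it does not fit.

We need the product Ramsey theorem \cite{GRS}. For given $h,k,\mu$, a given number of colors and $M$ large, every coloring of the $h$-tuples of $k$-element subsets of $[M]$ is constant on the tuples drawn from some $h$ sets of size $\mu$.

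\begin{lemma}\label{lem:ramsey}
For all $h$ and $\mu$, the following holds when $M$ is large enough. Let $\varphi^j_i$, for $j\in[h]$ and $i\in[M]$, be functions with values in $\R\cup\{\infty\}$, and let $\xx_I$, for $I=(i_1,\dots,i_h)\in[M]^h$, be points of their domain. We can keep $\mu$ indices in each class $j$ so that the outcome of comparing $\varphi^j_i(\xx_I)$ with $\varphi^k_l(\xx_I)$ depends only on $j$, $k$, the signs of $i-i_j$ and $l-i_k$ and, when $j=k$, the sign of $i-l$.
\end{lemma}

\begin{proof}
Given $5$-element sets $A_1,\dots,A_h$, let $I$ be the tuple of their medians. Color $(A_1,\dots,A_h)$ by the ordering, with ties, of the $5h$ numbers $\varphi^j_i(\xx_I)$, $i\in A_j$. Take monochromatic classes of size $\mu+4$, and discard the two smallest and the two largest indices of each. Any comparison among the remaining indices can be completed to a tuple of $5$-element sets, in positions determined by the listed data.
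\end{proof}

\begin{lemma}\label{lem:nogrid}
Suppose that (C) holds. There is $M=M(f,d)$ with the following property, for all weights and all sites in general position no two of which share a coordinate. There are no $d$ disjoint classes of sites $\{\pp^j_1,\dots,\pp^j_M\}$, $j\in[d]$, such that $\{\pp^1_{i_1},\dots,\pp^d_{i_d}\}\in\K$ for all $I\in[M]^d$.
\end{lemma}

\begin{proof}
We use constants $m_0,m,\mu,M$, each sufficiently large in terms of the previous ones. Suppose that such classes exist, and choose $\xx_I$ with $N(\xx_I)=\{\pp^1_{i_1},\dots,\pp^d_{i_d}\}$.

\medskip\noindent{\em Step 1: a reference site.} By the product Ramsey theorem, we may pass to subclasses in which the order of the $a$-th coordinates of $\pp^j_i$ and $\pp^k_l$, for $j\ne k$, depends only on $a,j,k$. Then apply Lemma~\ref{lem:ramsey} to the functions $D_{\pp^j_i}$, and renumber each resulting class by $[\mu]$.

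Take any $I$ with all entries strictly between $1$ and $\mu$. Among the $2d$ sites $\pp^j_{i_j\pm1}$, choose one that is nearest to $\xx_I$. After permuting the classes and possibly reversing one of them, it is $\pp^1_{i_1-1}$. Put $\pp=\pp^1_1$. By Lemma~\ref{lem:ramsey}, for every $I$ with $i_1\ge2$,
\begin{equation}\label{eq:ref}
D_\pp(\xx_I)\le D_{\pp^k_i}(\xx_I)\qquad\text{if $k\ge2$ and $i\ne i_k$, and also if $k=1$ and $i>i_1$.}
\end{equation}

\noindent{\em Step 2: a grid on one bisector.} Keep only the first $m$ sites of the classes $2,\dots,d$. For $I'=(i_2,\dots,i_d)\in[m]^{d-1}$, let
\[
Z_{I'}=\bigl\{\xx:\ \text{for all $k\ge2$ and $i\in[m]$,}\quad D_{\pp^k_i}(\xx)<D_\pp(\xx)\iff i=i_k\bigr\}.
\]
By \eqref{eq:ref}, this set contains $\xx_{(l,I')}$ for $2\le l\le\mu$. By (O1), it has at most $C(m)$ components. So, for at most $C(m)$ values of $l$, the point $\xx_{(l,I')}$ is the first point of this sequence in its component.

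Take $\mu>1+C(m)m^{d-1}$. Then there is a single index $l\ge2$ such that, for every $I'$, the component of $\xx_{(l,I')}$ also contains some $\xx_{(i,I')}$ with $2\le i<l$. Put $\qq=\pp^1_l$. We have $D_\qq<D_\pp$ at $\xx_{(l,I')}$, and $D_\pp\le D_\qq$ at $\xx_{(i,I')}$ by \eqref{eq:ref}. Hence each $Z_{I'}$ contains a point $\zz_{I'}$ of the bisector of $\pp$ and $\qq$.

\medskip\noindent{\em Step 3: projection along rays.} By Step 1, no site of a class $k\ge2$ has a coordinate between the corresponding coordinates of $\pp$ and $\qq$. So Lemma~\ref{lem:rays}(i) applies to all these sites, and we work in its coordinates $\yy$. Let $\Theta$ be the unit sphere of the hyperplane $\sum_ay_a=0$, which has dimension $d-2$. For $\bm\theta\in\Theta$, define
\[
\rho^k_i(\bm\theta)=\inf\{t>0:\ t\bm\theta\text{ lies in the box and }D_{\pp^k_i}<D_\pp\text{ there}\}\in[0,\infty].
\]
The origin is not in $Z_{I'}$, because $\Phi(\mathbf 0)\ge0$. So $\zz_{I'}$ has coordinates $t\bm\theta_{I'}$ with $t>0$ and $\bm\theta_{I'}\in\Theta$. By continuity, $\rho^k_{i_k}(\bm\theta_{I'})<t$. By the monotonicity in Lemma~\ref{lem:rays}(i), $\rho^k_i(\bm\theta_{I'})\ge t$ for $i\ne i_k$. Thus
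\begin{equation}\label{eq:first}
\rho^k_{i_k}(\bm\theta_{I'})<\rho^k_i(\bm\theta_{I'})\qquad(k\ge2,\ i\ne i_k).
\end{equation}

\noindent{\em Step 4: counting patterns.} Apply Lemma~\ref{lem:ramsey} to the functions $\rho^k_i$ and the points $\bm\theta_{I'}$, keeping $m_0$ indices per class. Consider the $(d-1)(m_0-1)$ sets
\[
U^k_i=\{\bm\theta\in\Theta:\rho^k_i(\bm\theta)<\rho^k_{i+1}(\bm\theta)\},
\]
which belong to a fixed definable family. Suppose that all entries of $I'$ lie strictly between $1$ and $m_0$, and fix $k$. As $i$ varies, the statement $\bm\theta_{I'}\in U^k_i$ has a constant truth value for $i\le i_k-2$, and a constant truth value for $i\ge i_k+1$. By \eqref{eq:first}, it is false for $i=i_k-1$ and true for $i=i_k$. So $i_k$ is the only place where it changes from false to true.

The membership pattern of $\bm\theta_{I'}$ therefore determines $I'$, and there are at least $(m_0-2)^{d-1}$ patterns. By (O2) there are only $O(m_0^{d-2})$, a contradiction for large $m_0$.
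\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
By Lemma~\ref{lem:count}, it suffices to bound $\nu_d$. A small generic perturbation destroys no simplex, so we may assume that no two sites share a coordinate. By a theorem of Erd\H os \cite{Erdos}, a $d$-uniform hypergraph on $n$ vertices that contains no complete $d$-partite hypergraph with parts of size $M$ has $O(n^{d-M^{1-d}})$ edges. Lemma~\ref{lem:nogrid} thus gives the first claim, with $\delta=M^{1-d}$.

Let $d=2$. For each edge $\{\pp,\qq\}$ of $\K$, choose a point $\xx$ with $N(\xx)=\{\pp,\qq\}$. Join it to $\pp$ and to $\qq$ by their respective rays from Lemma~\ref{lem:rays}(ii). By that lemma, $\pp$ is the only nearest site at each point of its arc other than $\xx$, and likewise for $\qq$. Arcs of distinct edges can therefore meet only at sites. So the graph of $\K$ is planar and $\nu_2\le3n$. The lower bound holds because each site has a nonempty cell.
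\end{proof}

\begin{corollary}
For a tame $f$, the maximum of $\Psi_F(n)$ over all weights is $\Theta(n^d)$ if and only if (C) fails.
\end{corollary}

\subsection{A lower bound for non-quadratic generators}\label{sec:gap}

The generator $f$ is of {\em Legendre type} if $|f'|\to\infty$ at each finite endpoint of $J$. For such generators, we can dispense with both the weights and the failure of (C) by giving up one dimension.

\begin{theorem}\label{th:gap}
If $f$ is tame, of Legendre type and not quadratic, then $F(\xx)=\sum_if(x_i)$ satisfies $\Psi_F(n)=\Omega(n^{d-1})$.
\end{theorem}

\begin{proof}
We may assume that $d\ge3$ and, after a translation, that $0\in J$ and $f'''(0)\ne0$. Since $f$ is of Legendre type, $g_0$ maps $J$ onto $\R$, and $s(0,\cdot)$ takes every nonnegative value. The inverse $q(g)$ of $g_0$ is Lipschitz, and $q''(0)=-f'''(0)/(2f''(0))^3$. Locally uniformly in $g$,
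\[
s(x,q(g))=\sigma_0(g)-gx+h(g)x^2+O(x^3),\qquad h(g)=f''(0)-\tfrac12f'''(0)\,q(g).
\]
Put $e(g)=h(g)-h(0)-h'(0)g$. Then $e(g)=O(\min(g^2,|g|))$ on $\R$. Since $h''(0)>0$, we can fix $\gamma>0$ with $e(\gamma)>0$. Let $y(x)=-x+O(x^2)$ be the derivative of $s(x,q(g))$ with respect to $g$ at $g=0$, and write
\[
s(x,q(g))=s(x,0)+\sigma_0(g)+g\,y(x)+r(x,g).
\]
Then $r(x,g)=e(g)x^2+O(x^3)$ locally uniformly in $g$. Near $(0,0)$ we also have $r=O(g^2|x|)$, because $r(0,g)$, $r(x,0)$ and $\partial_gr(x,0)$ vanish.

We work in the hyperplane $x_d=0$. Up to a function common to all sites, the distance to a site with first coordinates $q(g_1),\dots,q(g_{d-1})$ is
\begin{equation}\label{eq:slice}
\sum_{i<d}\bigl(g_i\,y(x_i)+r(x_i,g_i)\bigr)+b.
\end{equation}
The last coordinates of the sites let us prescribe the constants $b$ freely, as a common shift does not matter.

Fix $m$, take $R$ large, and then take $\kappa>0$ small. Put $L=\sum_{i<d}R^{-4i}y(x_i)$, and use coordinates $z_2,\dots,z_{d-1},w\in[0,m+1]$ defined by
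\[
x_j=\kappa R^{3j}z_j\quad(2\le j\le d-1),\qquad L=-2\kappa^4w.
\]
The last equation determines $x_1=O(\kappa R^2)$, so $x_i=O(\kappa R^{3i})$ for all $i<d$.

For $2\le j\le d-1$ and $k\in[m]$, define a site $\qq^{jk}$ by
\[
g_i=\gamma R^{4(j-i)}\ \ (i\neq j),\qquad g_j=\gamma+2k\kappa\, e(\gamma)R^{3j},\qquad b=\kappa^2e(\gamma)R^{6j}\bigl(k^2-\tfrac19\bigr).
\]
The term $e(g_i)x_i^2$ is $O(\kappa^2R^{4j+2i})$ for $i<j$ and $O(\kappa^2R^{8j-2i})$ for $i>j$. Both are $O(\kappa^2R^{6j-2})$. Also, $\sum_ig_iy(x_i)=\gamma R^{4j}L+(g_j-\gamma)y(x_j)$. So \eqref{eq:slice} equals
\[
\kappa^2e(\gamma)R^{6j}\bigl((z_j-k)^2-\tfrac19+O(R^{-2})+O_R(\kappa)\bigr).
\]
For $l\in[m]$, define a site $\cc_l$ by $g_i=l\kappa^4R^{-4i}$ and $b=l^2\kappa^8$. For this site, \eqref{eq:slice} equals $\kappa^8(l^2-2lw+O_R(\kappa))$.

Consider a box $z_j\in[k_j,k_j+\frac12]$, $w\in[l+\frac14,l+\frac34]$, with $k_j\in[m]$ and $l\in[m-1]$. The functions $D_{\qq^{jk_j}}-D_{\cc_l}$ and $D_{\cc_l}-D_{\cc_{l+1}}$ satisfy the Poincar\'e-Miranda conditions on it. Throughout the box, every site not involved in these functions is strictly farther than $\cc_l$. All this survives a perturbation into general position. Hence $\{\cc_l,\cc_{l+1},\qq^{2k_2},\dots,\qq^{d-1,k_{d-1}}\}\in\K$. We obtain $(m-1)m^{d-2}$ distinct simplices, and so at least as many faces, from $(d-1)m$ sites.
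\end{proof}

\section{Applications}\label{sec:app}

For $\beta\in\R$, the {\em $\beta$-divergence} is generated by a function $f_\beta$ on $(0,\infty)$ with $f_\beta''(x)=x^{\beta-2}$. The values $\beta=2,1,0$ give, respectively, the squared Euclidean distance, the Kullback-Leibler divergence and the Itakura-Saito divergence.

\begin{lemma}\label{lem:beta}
The generator $f_\beta$ satisfies (C) if and only if $\beta\in\{0,2\}$.
\end{lemma}

\begin{proof}
By homogeneity, we may take $x=1$. Put $u=f_\beta'(p)-f_\beta'(1)$, so that $p^{\beta-1}=1+(\beta-1)u$ and $g_1(p)=u+p-1$. After division by $p^{\beta-3}$, condition (C) reads $(\beta-2)(u-p+1)\le2p^{\beta-1}+2p$, that is,
\[
4+\beta\,g_1(p)\ge0.
\]
If $\beta\le1$, the range of $g_1$ is $\R$, so this holds for all $p$ exactly when $\beta=0$. If $\beta>1$, the infimum of $g_1$ is $-\beta/(\beta-1)$, so that of the left side is $-(\beta-2)^2/(\beta-1)$.
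\end{proof}

\begin{theorem}\label{th:common}
Let $d\ge2$. For $F(\xx)=\sum_if(x_i)$, with no weights, the worst-case complexity of the third-type diagram is given by Table~\ref{tab}. It is also $\Theta(n^d)$ for the symmetrized Kullback-Leibler divergence on the $d$-dimensional probability simplex.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}\hline
Divergence & Generator $f$ & Complexity $\Psi_F(n)$\\ \hline\hline
Kullback-Leibler & $x\log x-x$ & $\Theta(n^d)$\\
$\beta$-divergence, $\beta\ne0,2$ & $f_\beta$, e.g.\ $x^\alpha$ with $\alpha>2$ & $\Theta(n^d)$\\
Exponential loss & $\exp x$ & $\Theta(n^d)$\\
Logistic loss & $x\log x+(1-x)\log(1-x)$ & $\Theta(n^d)$\\
Dual logistic loss & $\log(1+\exp x)$ & $\Theta(n^d)$\\
Hellinger-like & $-\sqrt{1-x^2}$ & $\Theta(n^d)$\\ \hline
Itakura-Saito, $d=2$ & $-\log x$ & $\Theta(n)$\\
Itakura-Saito, $d\ge3$ & $-\log x$ & $\Omega(n^{d-1})$ and $O(n^{d-\delta})$\\ \hline
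Squared Euclidean (classical) & $x^2$ & $\Theta(n^{\lceil d/2\rceil})$\\ \hline
\end{tabular}
\caption{Complexity of symmetrized Bregman Voronoi diagrams.}\label{tab}
\end{table}

\begin{proof}
All these generators are tame, so Lemma~\ref{lem:count} gives $O(n^d)$. The last row is classical \cite{Seidel}. The Itakura-Saito rows follow from Lemma~\ref{lem:beta} and Theorems~\ref{th:upper} and~\ref{th:gap}.

Let $\beta\ne0,2$, and write $s_\beta$ for the function $s$ of $f_\beta$. Since $s_\beta(cx,cp)=c^\beta s_\beta(x,p)$, the scaling $x_i\mapsto W_i^{1/\beta}x_i$ turns any weighted diagram into an unweighted one. Lemma~\ref{lem:beta} and Theorem~\ref{th:lower} then give the first two rows.

For the logistic loss, $\varepsilon^{-1}s(\varepsilon u,\varepsilon v)\to s_1(u,v)$ as $\varepsilon\to0$. For the Hellinger-like generator, $(8/\varepsilon)^{1/2}s(-1+\varepsilon u,-1+\varepsilon v)\to s_{1/2}(u,v)$. On the simplex, put $x_0=1-\sum_{i\ge1}x_i$, and likewise for $p_0$. Then $D_\pp(\xx)=\sum_{i=0}^ds_1(x_i,p_i)$, and
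\[
\varepsilon^{-1}D_{\varepsilon\mathbf v}(\varepsilon\mathbf u)=\sum_{i=1}^ds_1(u_i,v_i)+O(\varepsilon).
\]
All three limits are uniform on compact sets. The stability noted after Theorem~\ref{th:lower} therefore transfers the lower bound to these three cases.

Finally, the convex conjugate $F^*$ satisfies $S_F(\xx,\pp)=S_{F^*}(\xx',\pp')$, so $\nabla F$ maps the diagrams for $F$ to those for $F^*$. The exponential and dual logistic generators are the conjugates of the Kullback-Leibler and logistic ones.
\end{proof}

In all the $\Theta(n^d)$ cases, the size of the output shows that the $O(n^d)$ construction time stated in \cite{NBN} cannot be improved in the worst case.

\section{Conclusion}\label{sec:concl}

For most of the usual Bregman divergences, symmetrization raises the complexity of Voronoi diagrams from $n^{\lceil d/2\rceil}$ to $n^d$. Among weighted separable generators, a single inequality in two real variables decides whether $n^d$ is reached.

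Two questions remain. The first is the exact exponent under (C) for $d\ge3$, and in particular for the Itakura-Saito divergence. Our $\delta$ comes from Ramsey's theorem and is very small, and we conjecture that the true bound is $O(n^{d-1+\varepsilon})$ for every $\varepsilon>0$. The second is to extend the dichotomy to non-separable generators, and to arbitrary separable generators whose weights are fixed in advance.

\end{document}
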